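\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\hyp}[3]{{}_2F_1\!\left(\genfrac{}{}{0pt}{}{#1}{#2};#3\right)}
\newcommand{\zt}{\widetilde{\langle z|}}
\newcommand{\Jt}[1]{\widetilde{|J_{#1}\rangle}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf A short route from the meta-Jacobi algebra\\ to the Askey and Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}\noindent
Vinet and Zhedanov's joint interpretation of the Askey polynomials on the unit circle and of the Jacobi polynomials is given a short proof. The two families are treated at once. Their overlap formulas, orthogonality relations and bispectral equations are drawn from one generating function and one integration by parts.
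\end{abstract}
\hrule

\section{Introduction}

The biorthogonal polynomials on the unit circle that Askey introduced in \cite{A82} are, in monic form,
\begin{equation}
P_n(z;\alpha,\beta)=\frac{(\beta)_n}{(\alpha+1)_n}\,\hyp{-n,\ \alpha+1}{1-\beta-n}{z},
\qquad Q_n(z;\alpha,\beta)=P_n(z;\beta,\alpha), \label{AP}
\end{equation}
with $(a)_k=a(a+1)\cdots(a+k-1)$. We omit the parameters when they are $\alpha,\beta$, and all powers take their principal values. With $w(z)=(-z)^{-\beta}(1-z)^{\alpha+\beta}$ and $\re(\alpha+\beta)>-1$, one has
\begin{equation}
\frac1{2\pi i}\oint_{|z|=1}P_n(z)\,Q_m(1/z)\,w(z)\,\frac{dz}{z}=\eta_n\delta_{mn},
\qquad \eta_n=\frac{n!\,\Gamma(n+\alpha+\beta+1)}{\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}. \label{bi}
\end{equation}
This relation has several proofs; see \cite{A85,HvR}, and \cite{T} for its history.

The second family that concerns us is that of the monic Jacobi polynomials on $[0,1]$,
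\begin{equation}
\hat P_n(z)=\frac{(-1)^n(1-\beta)_n}{(n+\alpha+1)_n}\,\hyp{-n,\ n+\alpha+1}{1-\beta}{z}. \label{Jac}
\end{equation}
For $\re(\alpha+\beta)>-1$ and $\re\beta<1$ they satisfy
\begin{gather}
\int_0^1\hat P_n(x)\hat P_m(x)\,x^{-\beta}(1-x)^{\alpha+\beta}\,dx=h_n\delta_{mn}, \label{orth}\\
h_n=n!\,\frac{\Gamma(n+1-\beta)\Gamma(n+\alpha+1)\Gamma(n+\alpha+\beta+1)}{\Gamma(2n+\alpha+1)\Gamma(2n+\alpha+2)}. \nonumber
\end{gather}
Neither \eqref{bi} nor \eqref{orth} will be assumed.

Biorthogonality is tied to generalized eigenvalue problems (GEVP) \cite{Z}, and the recurrence relation of the $P_n$ was traced to an operator pencil in \cite{GVZ}. Vinet and Zhedanov \cite{VZ} then showed that $P_n$, $Q_n$ and $\hat P_n$ all occur in overlaps between the solutions of spectral problems on one module of the meta-Jacobi algebra, and that this accounts for their orthogonality and bispectrality. Their result is stated below as Theorem \ref{main}. Other meta algebras have since been studied in finite \cite{TVZ,CLMTVZ} and infinite \cite{LV} dimension, but we know of no other proof of this theorem.

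In \cite{VZ} the two families are handled one after the other. The pairings of the bases are evaluated by two summations. The transposed overlaps are transformed in two appendices, by repeated use of the three-term relations between Kummer's solutions. The passage to integrals goes through a formal completeness relation.

Two observations make these steps unnecessary. First, the Askey and Jacobi spectral problems are one two-diagonal problem taken at two values of a parameter. Second, the raising relation behind the recurrence of the $P_n$, once multiplied by the weight and integrated by parts, becomes \emph{diagonal} in the basis of the module. It follows that the solutions of the transposed problems are the moment sequences of the weighted polynomials. This gives orthogonality at once, and the transposed overlaps then come from Cauchy's formula. Besides Cauchy's theory we use only the binomial series, Euler's beta integral and the reflection formula for $\Gamma$.

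The individual tools are classical. The generating function is that of the Heisenberg polynomials, see \cite{GK}. The integration by parts is a variant of the Rodrigues argument, and ladder operators were used to prove biorthogonality on the circle by Ismail and Rahman \cite{IR}. Cauchy transforms of weighted polynomials are the familiar functions of the second kind \cite{Sz}, and deforming a contour is a standard way to relate hypergeometric functions. Our contribution is to arrange these tools so that one identity, \eqref{key}, carries all the analysis.

Section \ref{s2} recalls the algebra. Section \ref{s3} states the theorem and establishes the overlaps and the orthogonality relations. Section \ref{s4} deals with bispectrality, and Section \ref{s5} concludes.

\section{The algebra $m\mathfrak J$}\label{s2}

The material of this section is from \cite{VZ}. We write $[A,B]=AB-BA$ and $\{A,B\}=AB+BA$.

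\begin{defi}
The meta-Jacobi algebra $m\mathfrak J$ is the unital algebra generated by $L,M,X$ subject to
\begin{equation}
[L,M]=L^2-(\alpha+1)L-M,\quad [L,X]=X-1,\quad [M,X]=\{X,L\}-(\alpha+1)X+\beta. \label{rel}
\end{equation}
\end{defi}

The invertible change of generators
\[
S_0=L-\tfrac12(\alpha-\beta+1),\qquad S_+=X-1,\qquad S_-=M-L^2+(\alpha+1)L
\]
turns \eqref{rel} into the $\mathfrak{su}(1,1)$ relations $[S_0,S_\pm]=\pm S_\pm$, $[S_-,S_+]=2S_0$. Put $c=\alpha+\beta+1$. These relations hold for the operators
\[
S_0|k\rangle=(k+\tfrac c2)|k\rangle,\qquad S_+|k\rangle=|k+1\rangle,\qquad S_-|k\rangle=k(k+c-1)|k-1\rangle,\qquad k\in\mathbb Z,
\]
because $(k+1)(k+c)-k(k+c-1)=2k+c$. We thus have the $m\mathfrak J$-module
\begin{equation}
\begin{gathered}
L|k\rangle=(k+\alpha+1)|k\rangle,\qquad X|k\rangle=|k\rangle+|k+1\rangle,\\
M|k\rangle=k(k+\alpha+1)|k\rangle+k(k+c-1)|k-1\rangle .
\end{gathered}\label{mod}
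\end{equation}

\begin{rem}
Although we shall not need it, $M$ and $X$ obey the relations of the Jacobi algebra. Indeed, with $Y=[M,X]$, the relations \eqref{rel} and their consequence $\{\{X,L\},L\}=2\{X,L^2\}-X+1$ give
\[
[Y,X]=2X^2-2X,\qquad [Y,M]=-2\{M,X\}+2M-\alpha(\alpha+2)X+(\alpha+1)\beta-1-\mathcal Q,
\]
where $\mathcal Q=2M+2\beta L-\{S_-,X\}=2S_0^2-\{S_+,S_-\}-\frac12(\alpha-\beta+1)^2$ is central.
\end{rem}

\section{Overlaps and orthogonality}\label{s3}

Vectors are formal sums $|f\rangle=\sum_k f(k)|k\rangle$. They are paired bilinearly by $\langle f|g\rangle=\sum_k f(k)g(k)$ when this sum converges, and $T$ denotes transposition for this pairing. The vectors
\[
|z\rangle=\sum_{k\in\mathbb Z}(z-1)^{-k-1}|k\rangle,\qquad
\widetilde{|z\rangle}=\sum_{k\in\mathbb Z}(z-1)^{k}|k\rangle
\]
are eigenvectors of $X$ and $X^T$ respectively, with eigenvalue $z$. For $n=0,1,2,\dots$ and $\mu_n=n(n+\alpha+1)$, consider the four problems
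\begin{equation}
\begin{aligned}
M|P_n\rangle&=nL|P_n\rangle, &\qquad M^T|Q_n\rangle&=nL^T|Q_n\rangle,\\
M|J_n\rangle&=\mu_n|J_n\rangle, & M^T\Jt{n}&=\mu_n\Jt{n}.
\end{aligned}\label{four}
\end{equation}
We take $\alpha,\beta\in\mathbb C$ with $\alpha,\beta,\alpha+\beta\notin\mathbb Z$. Each identity obtained extends by continuity to the other parameter values at which its two sides are defined. In particular, \eqref{bi} and \eqref{orth} follow in their full ranges.

\begin{thm}[Vinet and Zhedanov]\label{main}
Each problem in \eqref{four} has a unique solution supported on $k\ge0$ with coefficient $1$ on $|n\rangle$. These solutions have the following properties.
\begin{enumerate}
\item[(i)] $\zt P_n\rangle=P_n(z)$ and $\zt J_n\rangle=\hat P_n(z)$.

\item[(ii)] For $|z|<1<|z-1|$,
\begin{align}
\frac{\langle z|L^T|Q_n\rangle}{n+\alpha+1}
&=\frac{w(z)\,Q_n(1/z)}{\eta_n\,z}
+\frac{(\alpha)_{n+1}}{(\beta+1)_{n+1}}\,\hyp{n+1,\ 1-\alpha}{n+\beta+2}{z}, \label{ovQ}\\
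\langle z\Jt{n}
&=-\frac{\pi}{\sin\pi\beta}\,\frac{w(z)\,\hat P_n(z)}{h_n}
+\frac{(n+\alpha+1)_{n+1}}{(\beta-n)_{n+1}}\,\hyp{n+1,\ -n-\alpha}{\beta+1}{z}. \label{ovJ}
\end{align}

\item[(iii)] One has
\begin{equation}
\langle P_n|L^T|Q_m\rangle=(m+\alpha+1)\delta_{mn},\qquad \langle J_n\Jt{m}=\delta_{mn}, \label{dual}
\end{equation}
and these relations yield \eqref{bi} and \eqref{orth}.

\item[(iv)] Under $|f\rangle\mapsto\zt f\rangle$, the generators $L,M,X$ become
\begin{equation}
\mathcal L=(z-1)\partial_z+\alpha+1,\qquad
\mathcal M=z(z-1)\partial_z^2+[(\alpha+2)z+\beta-1]\partial_z,\qquad \mathcal X=z. \label{model}
\end{equation}
The Askey polynomials satisfy $\mathcal MP_n=n\mathcal LP_n$, the identities
\begin{align}
\mathcal LP_n&=(n+\alpha+1)P_n(z;\alpha+1,\beta-1), \label{contig}\\
\mathcal LP_n&=(n+\alpha+1)P_n-\frac{n(n+\alpha+\beta)}{n+\alpha}P_{n-1}, \label{LP}\\
z\mathcal LP_n&=(n+\alpha+1)P_{n+1}-(n+\beta)P_n, \label{RP}
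\end{align}
and the recurrence relation
\begin{equation}
P_{n+1}-\frac{n+\beta}{n+\alpha+1}P_n
=z\Big(P_n-\frac{n(n+\alpha+\beta)}{(n+\alpha)(n+\alpha+1)}P_{n-1}\Big). \label{rec}
\end{equation}
The Jacobi polynomials satisfy $\mathcal M\hat P_n=\mu_n\hat P_n$ and a three-term recurrence relation.
\end{enumerate}
\end{thm}

\begin{rem}
The free normalizations kept in \cite{VZ} only multiply each overlap by a constant and a power of $z-1$. In equation (1.3) of the first arXiv version of \cite{VZ}, the denominator $\Gamma(\alpha+1)\Gamma(\beta+1)$ should be the one in $\eta_n$, as the case $\alpha=\beta=0$ shows; compare \cite{LT}.
\end{rem}

\subsection{One spectral problem}

Let $a,b\notin\mathbb Z$ with $a+b=c$, and define
\[
H_n^a|k\rangle=(k-n)(k+a)|k\rangle+k(k+c-1)|k-1\rangle .
\]
By \eqref{mod}, $M-nL=H_n^{\alpha+1}$ and $M-\mu_n=H_n^{n+\alpha+1}$. The equations $H_n^a|u\rangle=0$ and $(H_n^a)^T|v\rangle=0$ read
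\begin{align*}
(k-n)(k+a)\,u(k)+(k+1)(k+c)\,u(k+1)&=0,\\
(k-n)(k+a)\,v(k)+k(k+c-1)\,v(k-1)&=0.
\end{align*}
For sequences supported on $k\geq0$, the first forces $u(k)=0$ for $k>n$ and the second forces $v(k)=0$ for $k<n$. With $u(n)=v(n)=1$, the remaining components are uniquely determined:
\begin{equation}
|u_n^a\rangle=\sum_{k=0}^n\binom nk\frac{(c+k)_{n-k}}{(a+k)_{n-k}}|k\rangle,\qquad
|v_n^a\rangle=\sum_{k\ge n}(-1)^{k-n}\binom kn\frac{(c+n)_{k-n}}{(a+n+1)_{k-n}}|k\rangle. \label{uv}
\end{equation}
This solves the four problems \eqref{four}:
\begin{equation}
|P_n\rangle=|u_n^{\alpha+1}\rangle,\quad |Q_n\rangle=|v_n^{\alpha+1}\rangle,\quad
|J_n\rangle=|u_n^{n+\alpha+1}\rangle,\quad \Jt{n}=|v_n^{n+\alpha+1}\rangle. \label{ident}
\end{equation}
Since $L^T$ multiplies the $k$-th component by $k+\alpha+1$, we also see from \eqref{uv} that
\begin{equation}
L^T|Q_n\rangle=(n+\alpha+1)|v_n^{\alpha}\rangle. \label{LQ}
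\end{equation}

The relations \eqref{dual} need no summation. For $m=n$, the supports of the two vectors meet only at $k=n$. For $m\ne n$ the usual argument \cite{Z} applies, since $|P_n\rangle$ and $|J_n\rangle$ have finite support: moving $M$ across the pairing gives
\[
(n-m)\langle P_n|L^T|Q_m\rangle=0,\qquad (\mu_n-\mu_m)\langle J_n\Jt{m}=0,
\]
and $\mu_n-\mu_m=(n-m)(n+m+\alpha+1)\neq0$.

\subsection{The polynomial overlaps}

Define polynomials $F_n(z)=F_n(z;a,b)$ by
\begin{equation}
G=(1-sz)^{-a}(1-s)^{-b}=\sum_{n\ge0}F_n(z)\frac{s^n}{n!}. \label{G}
\end{equation}
Multiplying the two binomial series gives
\[
F_n(z;a,b)=\sum_{k=0}^n\binom nk(a)_k(b)_{n-k}z^k=(b)_n\,\hyp{-n,\ a}{1-b-n}{z}=z^nF_n(1/z;b,a).
\]
Comparison with \eqref{AP} and \eqref{Jac} shows that our three families are special cases:
\begin{equation}
\begin{aligned}
F_n(z;\alpha+1,\beta)&=(\alpha+1)_n\,P_n(z),\\
F_n(z;\alpha,\beta+1)&=(\beta+1)_n\,z^nQ_n(1/z),\\
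F_n(z;n+\alpha+1,\beta-n)&=(n+\alpha+1)_n\,\hat P_n(z).
\end{aligned}\label{three}
\end{equation}
Writing instead $1-sz=(1-s)-s(z-1)$, we find $G=\sum_k\frac{(a)_k}{k!}(z-1)^ks^k(1-s)^{-c-k}$, that is,
\[
F_n(z)=\sum_{k=0}^n\binom nk(a)_k(c+k)_{n-k}(z-1)^k=(a)_n\,\zt u_n^a\rangle .
\]
Together with \eqref{ident} and \eqref{three}, this proves (i).

Set $\theta=(z-1)\partial_z$. Logarithmic differentiation of $G$ gives
\begin{equation}
(\theta+a)G=a\,\frac{1-s}{1-sz}\,G,\qquad (1-s)\partial_sG=z(\theta+a)G+bG, \label{dG}
\end{equation}
and the second equation is the raising relation
\begin{equation}
F_{n+1}=z(\theta+a)F_n+(n+b)F_n. \label{raise}
\end{equation}

\subsection{The transposed solutions as moments}

For $0<\epsilon\le1$, let $C_\epsilon$ be the circle with diameter $[-\epsilon,1]$, run counterclockwise from $1$ to $1$. Thus $C_1$ is the unit circle. Let $\re q>0$ and $\re p<1$, and let $g$ be a polynomial. Flattening $C_\epsilon$ onto the two sides of $[0,1]$, where $(-z)^{-p}=e^{\pm i\pi p}x^{-p}$, gives
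\begin{equation}
\frac1{2\pi i}\int_{C_\epsilon}(-z)^{-p}(1-z)^{q-1}g(z)\,dz
=-\frac{\sin\pi p}{\pi}\int_0^1x^{-p}(1-x)^{q-1}g(x)\,dx. \label{flat}
\end{equation}
For $g=1$, Euler's beta integral and the reflection formula turn this into
\begin{equation}
\frac1{2\pi i}\int_{C_\epsilon}(-z)^{-p}(1-z)^{q-1}dz=-\frac{\Gamma(q)}{\Gamma(p)\Gamma(q-p+1)}. \label{beta}
\end{equation}
Both sides of \eqref{beta} are entire in $p$, so it holds for all $p$. Now define
\begin{equation}
\Omega_n(z)=(-z)^{-b-n}(1-z)^{c-1}F_n(z),\qquad
N_n=\frac{(-1)^{n+1}\,n!\,\Gamma(c+n)}{\Gamma(b)\Gamma(a+n+1)},\qquad \omega_n^a=\frac{\Omega_n}{N_n}. \label{Om}
\end{equation}

\begin{prop}\label{mom}
Let $\re c>0$. For all integers $k,j\ge0$,
\begin{align}
\frac1{2\pi i}\int_{C_\epsilon}\omega_n^a(z)\,(z-1)^k\,dz&=\langle k|v_n^a\rangle, \label{m1}\\
\frac1{2\pi i}\int_{C_\epsilon}\omega_n^a(z)\,z^{-j-1}\,dz
&=-\frac{(a)_{n+1}}{(b)_{n+1}}\,\frac{(n+1)_j(1-a)_j}{j!\,(b+n+1)_j}. \label{m2}
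\end{align}
\end{prop}

To prove this, differentiate $(1-z)\Omega_n$ and use \eqref{raise}:
\[
\big((1-z)\Omega_n\big)'=(-z)^{-b-n-1}(1-z)^{c-1}\big[z(\theta+a)+n+b-nz\big]F_n=\Omega_{n+1}+n\Omega_n .
\]
Multiply by a Laurent polynomial $f(z)$ and integrate by parts. The boundary terms vanish because $(1-z)\Omega_n\to0$ as $z\to1$, so that
\[
\int_{C_\epsilon}\Omega_{n+1}\,f\,dz=\int_{C_\epsilon}\Omega_n\,(\theta-n)f\,dz .
\]
Since $\theta(\theta-1)\cdots(\theta-n+1)=(z-1)^n\partial_z^n$, iteration gives
\begin{equation}
\int_{C_\epsilon}\Omega_n\,f\,dz=\int_{C_\epsilon}(-z)^{-b}(1-z)^{c-1}\,(z-1)^nf^{(n)}(z)\,dz. \label{key}
\end{equation}
For $f=(z-1)^k$ and for $f=z^{-j-1}$, the right side is a single integral of the form \eqref{beta}, with $(p,q)=(b,\,c+k)$ and $(p,q)=(b+n+j+1,\,c+n)$ respectively. After division by $2\pi i$, its values are
\[
(-1)^{k+1}\,n!\binom kn\frac{\Gamma(c+k)}{\Gamma(b)\Gamma(a+k+1)}
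\qquad\text{and}\qquad
(-1)^{n+j}\frac{(j+1)_n\,\Gamma(c+n)}{\Gamma(b+n+j+1)\Gamma(a-j)} .
\]
Dividing by $N_n$ gives \eqref{m1} and \eqref{m2}. For the latter we use $(j+1)_n/n!=(n+1)_j/j!$ and $(-1)^j/\Gamma(a-j)=(1-a)_j/\Gamma(a)$.

\subsection{The transposed overlaps}

\begin{prop}\label{conn}
For $|z|<1<|z-1|$, and with no condition on $\re c$,
\begin{equation}
\langle z|v_n^a\rangle=\omega_n^a(z)+\frac{(a)_{n+1}}{(b)_{n+1}}\,\hyp{n+1,\ 1-a}{b+n+1}{z}. \label{ov}
\end{equation}
\end{prop}

Both series converge in this region, and all three terms are analytic in $z$, $a$ and $b$. It therefore suffices to take $\re c>0$ and $-1<z<0$. Choose $\epsilon<|z|$. On $C_\epsilon$ we have $|x-1|\le1+\epsilon<|z-1|$, so the expansion $(z-x)^{-1}=\sum_{k\ge0}(x-1)^k(z-1)^{-k-1}$ converges uniformly, and \eqref{m1} gives
\begin{equation}
\langle z|v_n^a\rangle=\frac1{2\pi i}\int_{C_\epsilon}\frac{\omega_n^a(x)}{z-x}\,dx. \label{cauchy}
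\end{equation}
The point $z$ lies in the crescent between $C_\epsilon$ and $C_1$, where $\omega_n^a$ is holomorphic. At the tip $x=1$ we have $\omega_n^a(x)=O(|1-x|^{\re c-1})$, so small arcs around it contribute nothing in the limit. Cauchy's formula for the crescent thus reads
\[
\omega_n^a(z)=\langle z|v_n^a\rangle+\frac1{2\pi i}\int_{C_1}\frac{\omega_n^a(x)}{x-z}\,dx .
\]
Expanding $(x-z)^{-1}=\sum_{j\ge0}z^jx^{-j-1}$ on $C_1$ and using \eqref{m2}, we obtain \eqref{ov}.

\subsection{The biorthogonal partners and the Jacobi polynomials}

It remains to specialize. For $(a,b)=(\alpha,\beta+1)$, definition \eqref{Om} gives $N_n=(-1)^{n+1}(\beta+1)_n\eta_n$. For $(a,b)=(n+\alpha+1,\beta-n)$ it gives, with the reflection formula, $N_n=-\frac{\sin\pi\beta}{\pi}(n+\alpha+1)_nh_n$. Hence, by \eqref{three},
\begin{equation}
\omega_n^{\alpha}(z)=\frac{w(z)\,Q_n(1/z)}{\eta_n\,z},\qquad
\omega_n^{n+\alpha+1}(z)=-\frac{\pi}{\sin\pi\beta}\,\frac{w(z)\,\hat P_n(z)}{h_n}. \label{spec}
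\end{equation}
In view of \eqref{ident} and \eqref{LQ}, formula \eqref{ov} at these two values of $a$ is \eqref{ovQ} and \eqref{ovJ}. This proves (ii).

Next let $\re c>0$. By linearity, \eqref{m1} says that
\begin{equation}
\langle f|v_m^a\rangle=\frac1{2\pi i}\oint_{|z|=1}\omega_m^a(z)\,\zt f\rangle\,dz \label{pair}
\end{equation}
for every finite combination $|f\rangle$ of the $|k\rangle$ with $k\ge0$. Take $|f\rangle=|P_n\rangle$ and $a=\alpha$. The left side is $\delta_{mn}$ by \eqref{dual} and \eqref{LQ}, so (i) and \eqref{spec} give \eqref{bi}. Taking $|f\rangle=|J_n\rangle$ and $a=m+\alpha+1$ gives in the same way
\[
-\frac{\pi}{\sin\pi\beta}\,\frac1{2\pi i}\oint_{|z|=1}\hat P_n(z)\hat P_m(z)\,w(z)\,dz=h_m\delta_{mn}.
\]
For $\re\beta<1$ this is \eqref{orth}, by \eqref{flat}. This proves (iii).

\begin{rem}
Formula \eqref{cauchy} continues $\langle z|v_n^a\rangle$ to the exterior of $C_\epsilon$. Integrating it against $\zt f\rangle$ and using \eqref{m1} gives $\frac1{2\pi i}\oint\zt f\rangle\,\langle z|v_n^a\rangle\,dz=\langle f|v_n^a\rangle$ on any contour that winds once around $C_\epsilon$. The completeness relation, in the form in which \cite{VZ} uses it, is thus recovered as a consequence.
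\end{rem}

\section{Bispectrality and contiguity}\label{s4}

We now prove (iv). The map $|f\rangle\mapsto\zt f\rangle$ sends $|k\rangle$ to $(z-1)^k$, an eigenfunction of $\theta$ with eigenvalue $k$. By \eqref{mod}, it turns $L$, $M$ and $X$ into
\[
\theta+\alpha+1,\qquad \theta(\theta+\alpha+1)+\partial_z(\theta+c-1),\qquad z,
\]
which are the operators \eqref{model}. The two differential equations are then the images of the equations for $|P_n\rangle$ and $|J_n\rangle$ in \eqref{four}.

Take $(a,b)=(\alpha+1,\beta)$, so that $\theta+a=\mathcal L$ and $F_n=(\alpha+1)_nP_n$. The first equation in \eqref{dG} says that $\mathcal LF_n=aF_n(z;a+1,b-1)$, which is \eqref{contig}. The raising relation \eqref{raise} is \eqref{RP}. Adding $1-sz$ times the first equation in \eqref{dG} to $s$ times the second and rearranging, we get
\[
\mathcal LG=(s\partial_s+a)G-s(s\partial_s+c)G,\qquad\text{that is,}\qquad
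\mathcal LF_n=(n+a)F_n-n(n+c-1)F_{n-1}.
\]
This is \eqref{LP}. Comparing \eqref{RP} with $z$ times \eqref{LP} gives the GEVP \eqref{rec}. The actions of $\mathcal M$ and $z\mathcal M$ on $P_n$ are $n$ times those of $\mathcal L$ and $z\mathcal L$.

Finally, by \eqref{dual}, the coefficient of $\hat P_m$ in $z\hat P_n$ is $X_{mn}=\widetilde{\langle J_m|}X|J_n\rangle$. It vanishes for $m>n+1$ for reasons of degree. By \eqref{pair} and \eqref{spec}, $h_mX_{mn}$ is symmetric in $m$ and $n$ when $\re c>0$, so $X_{mn}$ also vanishes for $m<n-1$. As $X_{mn}$ is rational in $\alpha$ and $\beta$, the condition on $c$ can be dropped. This is the three-term recurrence relation of the Jacobi polynomials, and the proof of Theorem \ref{main} is complete.

\section{Conclusion}\label{s5}

The Askey polynomials, their partners and the Jacobi polynomials correspond to the values $a=\alpha+1$, $a=\alpha$ and $a=n+\alpha+1$ in a single computation. The raising relation \eqref{raise} enters it twice. Read directly, it gives the action of $XL$ and leads to the recurrence relation. Integrated by parts, it identifies the transposed solutions with moment sequences, which yields both orthogonality relations with their norms. It also explains the two terms of the transposed overlaps: they are the weighted polynomial and, with a minus sign, the part of its Fourier series that is analytic in the disc.

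For the infinite families attached to the meta Hahn algebra, biorthogonality is obtained in \cite{LV} by separate analytic arguments. It would be interesting to know whether a raising relation can play the same double role there.

\end{document}
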